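# Solar and Atmospheric (3+N)–Neutrino Oscillations: a Spectrum-Independent Bound on the Sterile Admixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the active–sterile admixture of solar and atmospheric oscillations for any number of sterile neutrinos with arbitrary masses. Existing atmospheric limits on this admixture use the Earth matter effect and assume either a single sterile state or decoupled ones. We prove an inequality that needs neither assumption. It bounds the $\nu_\mu$ survival probability from below in terms of the sterile fraction $f$ of the disappearing neutrinos, for any mixing angles, CP phases and density profile. On a uniform chord, before the first oscillation minimum, the probability averaged over neutrinos and antineutrinos exceeds its maximal-mixing vacuum value $\cos^2t$ by at least
$$\frac{4t\sin2t}{\pi^2}\,\frac{\phi^2f^2}{\phi^2f+\pi^2-(4-\kappa)t^2}.$$
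Here $t$ is the oscillation phase, $\phi$ is the neutral-current matter phase, and $\kappa$ vanishes for maximal mixing. For maximal mixing the full inequality is asymptotically exact both at small admixture and at large potential. At small admixture, four-neutrino spectra come within a factor $\pi^2/4$ of the displayed excess for every $\phi$. We also give the corresponding bounds on the solar admixture. The results are analytic, and no fit to data is made.

## I. Introduction

Atmospheric $\nu_\mu$ that oscillate into a sterile state feel a matter potential in the Earth which is absent for $\nu_\mu\to\nu_\tau$ [1]. Charged-current data can therefore measure the sterile admixture of the oscillation. Gonzalez-Garcia, Maltoni and Peña-Garay [2] combined this effect with solar data in the four-neutrino 2+2 schemes. They limited the atmospheric sterile admixture to 48% at 99% CL. The limit became 26% in the "restricted" case of Ref. [3], where $\nu_\mu$ lies entirely in the atmospheric doublet. Later data put the solar and atmospheric admixtures of these schemes in conflict at $4.8\sigma$ [4]. The effect of the mixing angles neglected in those fits was examined in Ref. [5].

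The question of how large the admixture can be has outlived the 2+2 schemes. The strongest oscillation limits we know of still come from the Earth matter effect. IceCube DeepCore finds $|U_{\tau4}|^2<0.0574$ at 90% CL for $\Delta m^2_{41}\geq1$ eV² [6], and related analyses are given in Ref. [7]. Such results extend to several sterile neutrinos when all of them are heavy enough to decouple, since the problem then reduces to a small effective Hamiltonian [8,9]. Lighter states have been studied by numerical scans with one sterile neutrino [10]. Accelerator searches, which use neutral-current events, give weaker limits: a sterile fraction below 0.22 at MINOS [11], and $\sin^2\theta_{34}\lesssim0.2$ over nearly five decades of $\Delta m^2_{41}$ at NOvA [12].

These analyses leave open whether a more complicated sterile sector can hide a large admixture from the matter effect. States with splittings near $2EV$, where $V$ is the matter potential, do not decouple. They can resonate in the Earth, and their contributions to the amplitude have either sign. No scan can cover an unlimited number of them.

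In this paper we show that the admixture cannot be hidden in this way, and we determine how far its signal can be reduced. The tool is a refinement of the Mandelstam–Tamm inequality $P\geq\cos^2\sigma L$, where $\sigma$ is the energy spread of the initial state [13]. That inequality has been applied to neutrino oscillations [14]. It is blind to the sterile admixture, because the Earth potential does not change $\sigma$ for a $\nu_\mu$. Refinements are known that use higher moments of a constant Hamiltonian [15] or a reference evolution [16]. The one derived here allows a varying density and involves only the action of the Hamiltonian on two fixed states. All other masses then drop out. To our knowledge, no spectrum-independent lower bound on the sterile matter effect has been given before.

Section II defines the solar and atmospheric admixtures, and Sec. III relates them. Section IV contains the inequality, the proof of its optimality, and its extension to heavy states that mix with $\nu_\mu$. The two sectors are put together in Sec. V.

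## II. (3+N)–Neutrino Oscillations

We consider three active and $N\geq1$ sterile flavours, with an arbitrary unitary mixing matrix $U$. The unit vectors of the active flavours are written $e,\mu,\tau$. The projectors on $e$ and on the sterile flavours are $\Pi_e$ and $\Pi_s$. After subtracting a multiple of the identity, neutrinos and antineutrinos evolve in the flavour basis with
$$H=H_0+V(x),\qquad \bar H=H_0^*-V(x),\tag{2.1}$$
where
$$H_0=\frac{U\,\mathrm{diag}(m_i^2)\,U^\dagger}{2E},\qquad V=V_e\Pi_e+V_s\Pi_s,\qquad V_e=\sqrt2G_FN_e,\quad V_s=\frac{G_FN_n}{\sqrt2}.\tag{2.2}$$
The electron and neutron densities are any piecewise continuous functions on $0\leq x\leq L$. Note that $V\mu=0$.

### A. Solar Neutrinos

Let $\nu_1,\nu_2$ be the mass eigenstates that drive solar oscillations. Let $p_\odot$ be the unit vector in their span that is orthogonal to $e$. The solar admixture is
$$\eta_\odot=\langle p_\odot|\Pi_s|p_\odot\rangle .\tag{2.3}$$
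It equals $c_{23}^2c_{24}^2$ in the notation of Ref. [2].

### B. Atmospheric Neutrinos

Let $Q=1-|\mu\rangle\langle\mu|$ and $h_0=\langle\mu|H_0|\mu\rangle$. We define the rate $\sigma>0$, the unit vector $p$ into which $\nu_\mu$ starts to oscillate, a vector $g_0$ and a number $\kappa\geq0$ by
$$QH_0\mu=\sigma p,\qquad g_0=Q(H_0-h_0)p,\qquad \|g_0\|^2=\kappa\sigma^2 .\tag{2.4}$$
Since $(H_0-h_0)p=\sigma\mu+g_0$, we have
$$\sigma^2=\sum_i|U_{\mu i}|^2\Big(\frac{m_i^2}{2E}-h_0\Big)^2,\qquad (1+\kappa)\sigma^4=\sum_i|U_{\mu i}|^2\Big(\frac{m_i^2}{2E}-h_0\Big)^4 .\tag{2.5}$$
Thus $\sigma$ and $\kappa$ are fixed by $\nu_\mu$ disappearance in vacuum. Mass eigenstates with no $\nu_\mu$ component do not enter them.

The atmospheric sterile admixture and the electron admixture are
$$f=\langle p|\Pi_s|p\rangle,\qquad f_e=|\langle e|p\rangle|^2 .\tag{2.6}$$
For any spectrum, $f$ is the short-distance limit of $P_{\mu s}/(1-P_{\mu\mu})$. Three special cases are useful:

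- Suppose $\nu_\mu$ is a superposition of two mass values, with splitting $\Delta m^2$ and mixing angle $\vartheta$. Then $\sigma=|\Delta m^2\sin2\vartheta|/4E$ and $\kappa=4\cot^22\vartheta$. In vacuum $P_{\mu s}=f(1-P_{\mu\mu})$ at all distances. If $\kappa=0$, then $P_{\mu\mu}=\cos^2\sigma L$.
- In the restricted 2+2 scheme of Refs. [2,3], $f=s_{24}^2$ and $f_e=0$.
- In a 3+1 scheme with $U_{e4}=U_{\mu4}=0$, $f=|U_{\tau4}|^2(1-f_e)$. The measured three-flavour parameters give $f_e\approx0.045$.

The matter potential will enter only through
$$V_1(x)=\langle p|V|p\rangle=fV_s+f_eV_e,\qquad V_2(x)=\|Vp\|^2=fV_s^2+f_eV_e^2 .\tag{2.7}$$
We write $t=\sigma L$. The average of the $\nu_\mu$ and $\bar\nu_\mu$ survival probabilities at $x=L$ is denoted by $\mathcal P$.

## III. Solar Neutrino Analysis

Unitarity ties $\eta_\odot$ to $f$ in the two usual arrangements of the solar and atmospheric states. Both relations hold for any $N$ and any values of the other masses.

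*Separate doublets.* Suppose $e$ lies in the span of $\nu_1,\nu_2$ and $\mu$ in the span of $\nu_3,\nu_4$. Then $e,p_\odot,\mu,p$ are orthonormal. The $\tau$ weights of $p_\odot$ and $p$ are therefore $1-\eta_\odot$ and $1-f$. Their sum cannot exceed one, so
$$\eta_\odot+f\geq1 .\tag{3.1}$$
For $N=1$ this is an equality, the sum rule of Ref. [17] that underlies Refs. [2,4].

*Three common states.* Suppose $e$ and $\mu$ both lie in the span of $\nu_1,\nu_2,\nu_3$. Complete them to an orthonormal basis $e,\mu,\tilde\tau$ of that span, and let $f_\tau$ be the sterile weight of $\tilde\tau$. In this basis the standard three-flavour parametrization applies, and $p_\odot=\cos\theta_{23}\,\mu-\sin\theta_{23}\,\tilde\tau$ up to phases. The vector $p$ is a combination of $e$ and $\tilde\tau$, so $f=(1-f_e)f_\tau$. Hence
$$\eta_\odot=\frac{\sin^2\theta_{23}}{1-f_e}\,f .\tag{3.2}$$

In both arrangements an upper bound on $f$ constrains $\eta_\odot$, and we now derive one.

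## IV. Atmospheric Neutrino Analysis

### A. A lower bound on the survival probability

We begin with a general Hermitian, piecewise continuous $H(x)$ and two fixed orthonormal vectors $\mu,p$. With $Q$ as above, define
$$h=\langle\mu|H|\mu\rangle,\quad c=QH\mu,\quad g=Q(H-h)p,\quad b=\big\|c-(\mathrm{Re}\langle p|c\rangle)\,p\big\| .\tag{4.1}$$
Choose $0<\Theta<\pi/2$ and put $\omega=\Theta/L$. A *test function* is a real, continuous, piecewise $C^1$ function $y(x)$ with $y(0)=y(L)=0$. For such a function set
$$q=y'-2\omega y\cot2\omega x,\qquad T=c-yg+iqp .\tag{4.2}$$

**Lemma.** *For every test function, the survival probability of $\mu$ satisfies*
$$P\geq\cos^2\Theta+\frac{\sin2\Theta}{2\omega}\int_0^L\Big[\omega^2-\|T\|^2-\frac{4\omega b|y|}{\sin2\omega x}\Big]dx .\tag{4.3}$$

*Proof.* Write the state as $\psi=\alpha\mu-i\beta$, where $\beta$ is a vector orthogonal to $\mu$. The equation $i\psi'=H\psi$ becomes
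$$\alpha'=-ih\alpha-\langle c|\beta\rangle,\qquad \beta'=\alpha c-iQHQ\,\beta .$$
Introduce
$$Z=2|\alpha|^2-1,\qquad X=2\alpha^*\beta,\qquad Y=-\mathrm{Im}\langle p|X\rangle .$$
Normalization gives $Z^2+\|X\|^2=1$. Differentiating,
$$Z'=-2\,\mathrm{Re}\langle c|X\rangle,\qquad X'=-i(QHQ-h)X+2|\alpha|^2c-2\langle\beta|c\rangle\beta .$$
It follows that
$$Y'=\mathrm{Re}\langle g|X\rangle+r,\qquad r=2\,\mathrm{Im}\big(\langle\beta|c\rangle\langle p|\beta\rangle\big)-2|\alpha|^2\,\mathrm{Im}\langle p|c\rangle .$$
The remainder $r$ is real-linear in $c$, and it vanishes when $c$ is a real multiple of $p$. Therefore $|r|\leq2b(\|\beta\|^2+|\alpha|^2)=2b$.

Put $S=\sin2\omega x$ and $C=\cos2\omega x$, and note that $S>0$ on $(0,L]$. Define $u=X/S$ and $R=(Z-C)/S$. Then
$$R'=\frac{Z'}{S}+\frac{2\omega(1-CZ)}{S^2}.$$
Using $2(1-CZ)=(Z-C)^2+\|X\|^2+S^2$, this becomes
$$R'=\omega R^2+\omega+\omega\|u\|^2-2\,\mathrm{Re}\langle c|u\rangle .\tag{4.4}$$
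Since $Y/S=-\mathrm{Re}\langle ip|u\rangle$, we also have
$$(yY/S)'=\mathrm{Re}\langle yg-iqp\,|\,u\rangle+yr/S .\tag{4.5}$$
Add twice Eq. (4.5) to Eq. (4.4) and complete the square in $u$:
$$\Big(R+\frac{2yY}{S}\Big)'=\omega R^2+\omega\Big\|u-\frac T\omega\Big\|^2+\omega-\frac{\|T\|^2}{\omega}+\frac{2yr}{S}.$$
The first two terms on the right are nonnegative, and the last is at least $-4b|y|/S$.

As $x\to0$ we have $Z-C=O(x^2)$ and $Y=O(x)$, so $R+2yY/S\to0$. At $x=L$ the same quantity equals $2(P-\cos^2\Theta)/\sin2\Theta$. Integration gives Eq. (4.3). ∎

For the Hamiltonians (2.1), the choice $y=0$, $\omega=\sigma$ reproduces the Mandelstam–Tamm inequality. A nonzero $y$ makes the bound sensitive to the sterile admixture.

**Theorem 1.** *For any $N$, masses, mixing matrix and density profile, any $0<\Theta<\pi/2$ and any test function $y$,*
$$\mathcal P\geq\cos^2\Theta+\frac{\sin2\Theta}{2\Theta}\big(\Theta^2-t^2+J[y]\big),\tag{4.6}$$
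*where*
$$J[y]=L\int_0^L\big[2\sigma V_1y-(V_2+\kappa\sigma^2-4\omega^2)y^2-y'^2\big]dx .\tag{4.7}$$

*Proof.* For neutrinos, $V\mu=0$ gives $c=\sigma p$, $b=0$ and $g=g_0+Vp$. For antineutrinos we apply the Lemma with the vector $p^*$ and the test function $-y$. Then $c=\sigma p^*$, $b=0$ and $g=(g_0-Vp)^*$. The two vectors (4.2) are
$$T=(\sigma p-yVp+iqp)-yg_0,\qquad \bar T^*=(\sigma p-yVp+iqp)+yg_0 .$$
Because $\langle p|V|p\rangle$ is real, the parallelogram law gives
$$\tfrac12\big(\|T\|^2+\|\bar T\|^2\big)=\sigma^2-2\sigma V_1y+(V_2+\kappa\sigma^2)y^2+q^2 .$$
An integration by parts gives $\int_0^Lq^2dx=\int_0^L(y'^2-4\omega^2y^2)\,dx$. The boundary term is proportional to $y^2\cot2\omega x$ and vanishes at both ends. Averaging the two inequalities (4.3) proves the claim. ∎

The same computation bounds neutrinos (upper sign) and antineutrinos (lower sign) separately. In Eq. (4.7) one replaces $V_1$ by $V_1\pm\langle p|g_0\rangle$, and $V_2+\kappa\sigma^2$ by $\|Vp\pm g_0\|^2$. The bounds are linear in the probabilities. They can therefore be averaged over energies and directions with any nonnegative weights.

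Two choices of $y$ give closed forms. Let $\lambda=\pi^2-4\Theta^2+\kappa t^2$, which is positive.

- *Any profile.* Take $y=y_0\sin(\pi x/L)$ and define
$$\phi_1=\int_0^LV_1\sin\frac{\pi x}{L}\,dx,\qquad \phi_2=L\int_0^LV_2\sin^2\frac{\pi x}{L}\,dx .\tag{4.8}$$
Then $J=2t\phi_1y_0-(\phi_2+\lambda/2)y_0^2$, whose maximum is
$$J=\frac{2t^2\phi_1^2}{2\phi_2+\lambda}.\tag{4.9}$$

- *Uniform chord.* Put $M^2=L^2V_2+\kappa t^2-4\Theta^2$, which exceeds $-\pi^2$. The best $y$ solves $-y''+M^2y/L^2=\sigma V_1$ and gives
$$J=t^2(LV_1)^2\,G(M^2),\qquad G(M^2)=\frac{1-(2/M)\tanh(M/2)}{M^2}.\tag{4.10}$$
Expanding $y$ in sines gives $G=\sum_{n\ \rm odd}8/[\pi^2n^2(n^2\pi^2+M^2)]$. Hence
$$\frac{8}{\pi^2}\,\frac1{\pi^2+M^2}\leq G(M^2)\leq\frac1{\pi^2+M^2}.\tag{4.11}$$

On a uniform chord set $\phi=V_sL$ and $\rho=V_e/V_s$. Equation (4.9) then reads
$$J=\frac{8t^2}{\pi^2}\,\frac{\phi^2(f+\rho f_e)^2}{\phi^2(f+\rho^2f_e)+\lambda}.$$
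If $N_n\geq N_e$, as in the Earth, then $\rho\leq2$ and this is at least its value at $f_e=0$. Indeed,
$$(f+\rho f_e)^2(\phi^2f+\lambda)-f^2\big(\phi^2f+\phi^2\rho^2f_e+\lambda\big)\geq\phi^2f^2f_e\,\rho(2-\rho)\geq0 .$$
For $t<\pi/2$ we may take $\Theta=t$. Whatever the mixing of $\nu_e$, we obtain
$$\boxed{\;\mathcal P-\cos^2t\;\geq\;\mathcal B\equiv\frac{4t\sin2t}{\pi^2}\,\frac{\phi^2f^2}{\phi^2f+\pi^2-(4-\kappa)t^2}\;}\tag{4.12}$$

### B. The least visible spectra

We next show that little is lost in these bounds. Fix $0<t<\pi/2$ and a uniform chord with $\phi>0$ and $N_n\geq N_e$. Consider all models, with any $N$ and any masses, that have $\kappa=f_e=0$ and a given $0<f<1$. They all have the same $P_{\mu\mu}$ and $P_{\mu s}$ in vacuum. Let $\mathcal X(f,\phi)$ be the infimum of $\mathcal P-\cos^2t$ over these models.

**Theorem 2.**

*(i) As $f\to0$ at fixed $\phi$,*
$$\mathcal X=\frac{\sin2t\,(\tan t-t)}{8t^2}\,\phi^2f^2\,[1+o(1)].$$

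*(ii) As $\phi\to\infty$ at fixed $f$,*
$$\mathcal X\to\cos^2\!\big(t\sqrt{1-f}\big)-\cos^2t .$$

*(iii) As $f\to0$, uniformly in $\phi$,*
$$\mathcal B\leq\mathcal X\leq\big[\pi^2/4+o(1)\big]\,\mathcal B .$$

*In each case the upper estimate is realized with a single sterile neutrino.*

*Proof.* The lower estimates follow from Theorem 1 and Eq. (4.10), with $LV_1=\phi f$ and $L^2V_2=\phi^2f$.

For (i), take $\Theta=t$ and use $G(-4t^2)=(\tan t-t)/4t^3$. For (ii), take $\Theta=t\sqrt{1-f}$. Since $M^2G(M^2)\to1$, we get $J\to t^2f$, and the bracket in Eq. (4.6) tends to zero. For (iii), the lower estimate is Eq. (4.12).

For the upper estimates, let $\nu_e$ decouple and let $s$ be the only sterile flavour. Set
$$p=\sqrt{1-f}\,\tau+\sqrt f\,s,\qquad \chi=\sqrt{1-f}\,s-\sqrt f\,\tau,$$
and take, up to a constant,
$$H_0=\sigma\big(|\mu\rangle\langle p|+|p\rangle\langle\mu|\big)+K|\chi\rangle\langle\chi| .$$

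*Heavy state, $K\to\infty$.* The amplitude of $\chi$ is driven by that of $p$, whose derivative is bounded independently of $K$. An integration by parts shows that it is $O(1/K)$. A two-level problem with detuning $\pm fV_s$ remains, so
$$\mathcal P\to1-\frac{\sin^2\Omega t}{\Omega^2},\qquad \Omega^2=1+\frac{\phi^2f^2}{4t^2}.$$
Expanding in $\phi f$,
$$\mathcal P-\cos^2t\to\tfrac12t\sin2t\;\phi^2f^2\,G(-4t^2)\,\big[1+O(\phi^2f^2)\big].\tag{4.13}$$
This proves (i).

*Light state, $K=0$.* The sterile amplitude obeys $i\psi_s'=\pm V_s\psi_s+\sigma\sqrt f\,\alpha$, with $|\alpha|\leq1$ and $|\alpha'|\leq\sigma$. An integration by parts gives
$$|\psi_s|\leq\sigma\sqrt f\,(2+t)/V_s .$$
The $\mu$–$\tau$ system has coupling $\sigma\sqrt{1-f}$ and is driven by the source $\sigma\sqrt f\,\psi_s$. Its evolution without the source is unitary, so
$$\big|\alpha(L)-\cos\big(t\sqrt{1-f}\big)\big|\leq ft^2(2+t)/\phi .\tag{4.14}$$
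This proves (ii). The mechanism is the Zeno-type decoupling of a state by a large potential [18].

For (iii), let $\lambda=\pi^2-4t^2$ and distinguish two cases.

If $\phi^2f\leq\lambda$, then $\phi^2f^2\leq\lambda f\to0$. By Eqs. (4.11) and (4.13), the heavy state gives an excess of at most $\frac12t\sin2t\,(\phi^2f^2/\lambda)[1+o(1)]$. In this range $\mathcal B\geq(2/\pi^2)\,t\sin2t\,\phi^2f^2/\lambda$.

If $\phi^2f\geq\lambda$, then $1/\phi\leq\sqrt{f/\lambda}\to0$. By Eq. (4.14), the light state gives an excess $\frac12t\sin2t\,f\,[1+o(1)]$. In this range $\mathcal B\geq(2/\pi^2)\,t\sin2t\,f$.

In both cases the ratio is at most $\pi^2/4+o(1)$. ∎

At very small admixture, the decoupled state assumed in Refs. [6,8] is thus the least visible possibility. This stops being true when $\phi^2f$ is large compared with $\lambda$. There a light state gives a smaller excess, so the decoupled formula is not itself a valid lower bound.

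### C. Heavy states that mix with $\nu_\mu$

Theorem 1 is exact for every spectrum. However, a very heavy state with $U_{\mu i}\neq0$ can dominate the moments (2.5), and the theorem then says little about the atmospheric oscillation. We treat such states in the usual averaged limit, as in Refs. [2,8,9]. Their splittings from the other states are taken to be much larger than $2EV$, and their phases are averaged. The other states remain arbitrary in number and mass.

Let $\Pi$ project on the states that are not averaged. Put
$$\epsilon=1-\langle\mu|\Pi|\mu\rangle,\qquad \mu_0=\Pi\mu/\sqrt{1-\epsilon}.$$
In the averaged limit, $P_{\mu\mu}$ is the sum of a nonnegative term and $(1-\epsilon)^2$ times the survival probability of $\mu_0$ under $\Pi H\Pi$.

In this subsection $Q,\sigma,p,g_0,\kappa$ and $f$ are defined with $\mu_0$ in place of $\mu$. Since $V\mu_0$ need not vanish, we introduce
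$$v_0=\langle\mu_0|V|\mu_0\rangle,\qquad v=Q\Pi V\mu_0,\qquad g_1=Q\Pi(V-v_0)p,\qquad \zeta^2=L\int_0^L\|v\|^2dx .$$
In Eq. (4.8) we now use
$$V_1=fV_s+f_eV_e-v_0,\qquad V_2=\|g_1\|^2\leq\|(V-v_0)p\|^2 .\tag{4.15}$$

**Theorem 3.** *In the averaged limit, for any $0<\Theta<\pi/2$,*
$$\frac{\mathcal P}{(1-\epsilon)^2}\geq\cos^2\Theta+\frac{\sin2\Theta}{2\Theta}\left\{\Theta^2-t^2-\zeta^2+\frac{2\big[t|\phi_1|-\zeta\big(\pi+t\sqrt{\kappa/2}\big)\big]_+^2}{2\phi_2+\lambda}\right\},\tag{4.16}$$
*where $[z]_+=\max(z,0)$.*

*Proof.* Repeat the proof of Theorem 1 with $y=y_0\sin(\pi x/L)$. Now $b\leq\|v\|$ for both neutrinos and antineutrinos, and
$$T=(\sigma p-yg_1+iqp)+(v-yg_0),\qquad \bar T^*=(\sigma p-yg_1+iqp)-(v-yg_0).$$
The first bracket contributes as before. For the second, the triangle inequality gives
$$L\int_0^L\|v-yg_0\|^2dx\leq\big(\zeta+|y_0|\,t\sqrt{\kappa/2}\big)^2 .$$
The function $z\cot z$ decreases on $(0,\pi)$, and $\pi/L>2\omega$. So $\sin(\pi x/L)/\sin2\omega x$ decreases from its initial value $\pi/2\Theta$. Therefore
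$$L\int_0^L\frac{4\omega b|y|}{\sin2\omega x}\,dx\leq2\pi|y_0|\int_0^L\|v\|\,dx\leq2\pi|y_0|\zeta .$$
In place of $J$ we obtain
$$2t\phi_1y_0-2|y_0|\zeta\big(\pi+t\sqrt{\kappa/2}\big)-\zeta^2-(\phi_2+\lambda/2)y_0^2 .$$
Maximizing over $y_0$ gives Eq. (4.16). ∎

The corrections are controlled by the mixing of $\nu_\mu$ with the heavy states. From $V\mu=0$ we get $V^{1/2}\Pi\mu=-V^{1/2}(1-\Pi)\mu$, and hence
$$0\leq v_0\leq\frac{\epsilon}{1-\epsilon}\max(V_e,V_s).$$
Writing $V=V_s(1-|\mu\rangle\langle\mu|-|\tau\rangle\langle\tau|)+(V_e-V_s)\Pi_e$, we also get
$$\|v\|\leq\frac{V_s\big|\sum_jU_{\tau j}U^*_{\mu j}\big|+|V_e-V_s|\,\big|\sum_jU_{ej}U^*_{\mu j}\big|}{\sqrt{1-\epsilon}},$$
where $j$ runs over the heavy states.

In the unrestricted scheme of Ref. [2], Eq. (4.15) gives $V_1=(s_{24}^2-s_{23}^2c_{24}^2)V_s$. This is the effective potential used there.

The subtraction of $v_0$ cannot be avoided. Let $\nu_e$ decouple, and let $\nu_\mu$ and $\nu_\tau$ each mix, by the same angle, with its own heavy sterile state. Then $f=\epsilon$. The projected potential is proportional to the identity on the atmospheric doublet, so there is no matter effect.

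## V. Combined Analysis: Conclusions

The inequalities above turn an upper limit on $\mathcal P$ into an upper limit on $f$. Consider a uniform chord with $t<\pi/2$ and $N_n\geq N_e$, and suppose that
$$\mathcal P\leq\cos^2t+\tfrac12\,\delta\,t\sin2t .$$
Equation (4.12) gives $f^2\leq(\pi^2\delta/8)(f+\lambda/\phi^2)$, with $\lambda=\pi^2-(4-\kappa)t^2$. Hence
$$f\leq f_{\max}\equiv\frac{\pi^2\delta}{8}+\frac{\pi}{\phi}\sqrt{\frac{\lambda\delta}{8}} .\tag{5.1}$$
Combining this with Sec. III, for any number of sterile neutrinos and any values of the other masses:

- separate solar and atmospheric doublets require $\eta_\odot\geq1-f_{\max}$, whatever the gap between them;
- spectra with three common states require $\eta_\odot\leq f_{\max}\sin^2\theta_{23}/(1-f_e)$.

To show the size of the effect, we evaluate Eqs. (4.6) and (4.9) along the diameter of a two-shell Earth. We take $L=12742$ km, a core radius of 3480 km, densities of 4.5 and 11 g/cm³, and $N_n=N_e$. Equation (4.8) gives
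$$\phi_1=7.39\,(f+2f_e),\qquad \phi_2=81.2\,(f+4f_e).$$
We choose $\Theta=t=1.2$, which corresponds to $E\approx33$ GeV, with $f_e=0.045$ and $\kappa\leq0.1$. The resulting bound increases with $f$ and is shown in Table I.

**Table I.** Lower bound on $\mathcal P$ along the diameter, valid for any number and masses of sterile neutrinos. The Mandelstam–Tamm bound is 0.131 for all $f$.

| $f$ | 0 | 0.05 | 0.10 | 0.20 | 0.26 | 0.50 |
|---|---|---|---|---|---|---|
| $\mathcal P\geq$ | 0.141 | 0.152 | 0.163 | 0.187 | 0.202 | 0.265 |

For comparison, the three-flavour value is approximately $\cos^2(t\sqrt{1-f_e})\approx0.15$, and a 1% error in $t$ shifts $\cos^2t$ by 0.008.

The result has three limitations.

- It is an inequality between probabilities, and we quote no new confidence limit. That would require folding it with fluxes and detector response.
- For $f_e\neq0$ the bound is not saturated at $f=0$. In the example it separates from the three-flavour value only for $f\gtrsim0.05$.
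- States that mix appreciably with $\nu_\mu$ weaken the bound, through $\sigma$ and $\kappa$ in Theorem 1 and through $v_0$ and $\zeta$ in Theorem 3. Their mixing must be limited by other $\nu_\mu$ disappearance data.

In conclusion, the Earth matter effect that Ref. [2] used for one four-neutrino spectrum constrains the sterile admixture for an arbitrary sterile sector. Once the vacuum parameters and the admixture are fixed, no choice of the remaining masses can bring the survival probability below Eq. (4.6). For maximal mixing, $f_e=0$ and small admixture on a uniform chord, adding any number of sterile neutrinos reduces the smallest four-neutrino signal by at most a factor $\pi^2/4$.

## References

[1] Q. Y. Liu and A. Yu. Smirnov, hep-ph/9712493; P. Lipari and M. Lusignoli, hep-ph/9803440.

[2] M. C. Gonzalez-Garcia, M. Maltoni and C. Peña-Garay, hep-ph/0105269.

[3] G. L. Fogli, E. Lisi and A. Marrone, hep-ph/0009299.

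[4] M. Maltoni, T. Schwetz, M. A. Tórtola and J. W. F. Valle, hep-ph/0207157.

[5] H. Päs, L. Song and T. J. Weiler, hep-ph/0209373.

[6] IceCube Collaboration, arXiv:2407.01314.

[7] KM3NeT Collaboration, arXiv:2510.07360; S. Chattopadhyay, A. Kumar and S. K. Agarwalla, arXiv:2607.02355.

[8] Super-Kamiokande Collaboration, arXiv:1410.2008.

[9] M. Blennow *et al.*, arXiv:1803.02362.

[10] KM3NeT Collaboration, arXiv:2107.00344; T. Thakore *et al.*, arXiv:1804.09613.

[11] MINOS Collaboration, arXiv:1104.3922.

[12] NOvA Collaboration, arXiv:2609.08900.

[13] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945); G. N. Fleming, Nuovo Cim. A **16**, 232 (1973).

[14] G. G. Luciano and L. Smaldone, arXiv:2310.12124, and references therein; S. Bouri, A. K. Jha and S. Banerjee, arXiv:2405.13114.

[15] M. Andrews, arXiv:0705.1823.

[16] P. Pfeifer, Phys. Rev. Lett. **70**, 3365 (1993).

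[17] O. L. G. Peres and A. Yu. Smirnov, hep-ph/0011054.

[18] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).
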